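\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\let\le\leqslant
\newcommand\m{\mathbf}
\newcommand\nt{\mathord{\sim}}
\newcommand\nm{\mathord{-}}
\newcommand\cle{\preccurlyeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Structure Theorem for\\ Locally Integral Involutive PO-Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gil-F\'erez, Jipsen, and Sugimoto: the locally integral involutive partially ordered semigroups (ipo-semigroups) are exactly the glueings of integral ipo-monoids along semilattice directed systems satisfying four explicit conditions, and the system is determined by its glueing. The decomposition rests on the equation $1_{xy}=1_x1_y$ for local identities, which we obtain by cancelling one element twice from a single inequality. For the converse, one chain of inequalities shows that the glued relation is transitive and also bounds the index of any element lying between two others. Antisymmetry follows from this bound. We assume no finiteness, commutativity, lattice order, or global identity.
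\end{abstract}

\section{Introduction}

\emph{Involutive po-semigroups}, or \emph{ipo-semigroups}, are partially ordered semigroups with two mutually inverse, order-reversing negations $\nt$ and $\nm$ that allow a factor to be moved from one side of an inequality to the other. Boolean algebras, MV-algebras, partially ordered groups, and algebras of binary relations all carry such a structure. The lattice-ordered ones are known as \emph{involutive semirings}. The product of an ipo-semigroup always has residuals $\backslash$ and $/$, and these can be written in terms of the negations.

In an \emph{integral} ipo-monoid the identity is the greatest element. \emph{Local integrality} replaces this one identity by a family of them: each element $x$ has a local identity $1_x=x\backslash x=x/x$, subject to $y\le 1_xy$, $x\le 1_x$, and $x\backslash 1_x=1_x$.

The main theorem of Gil-F\'erez, Jipsen, and Sugimoto~\cite{GJS} describes all locally integral ipo-semigroups. The elements sharing a local identity $p$ form an integral ipo-monoid $\m A_p$. These components are linked by a semilattice directed system $\Phi$ of monoid homomorphisms, and the whole structure, including its order, is their \emph{glueing} $\int_\Phi\m A_p$. The decomposition is unique, and the systems that occur are precisely those satisfying four conditions, named (za), (bal), (mon), and (lax). We prove all of this as Theorem~\ref{thm:main}, starting from the definitions.

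The proof in~\cite{GJS} passes through more than twenty intermediate statements. To locate the component of a product, it develops the arithmetic of the local zeros $0_x=x\cdot\nt x$, proves them idempotent, and describes the components through the intervals $[0_x,1_x]$. We replace that development by one cancellation. With $r=1_x1_y$, we have
\[
(\nm r)(\nm r)1_{xy}\le xy\le r,
\]
and the last axiom of local integrality says that a left factor $\nm r$ may be deleted from anything below $r$. Thus $1_{xy}\le r$. The resulting equation $1_{xy}=1_x1_y$ gives the components, the maps between them, and the product formula together. In the converse direction, \cite{GJS} has separate arguments for transitivity and antisymmetry. We need only one, because it also shows that if $a\le b\le c$, then the index of $b$ is below the join of the indices of $a$ and $c$. Taking $c=a$ reduces antisymmetry to a single component.

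The structure theorem has predecessors for finite commutative idempotent involutive residuated lattices~\cite{JTV} and for locally integral ipo-monoids~\cite{GJL}. Partitioning by local identities goes back to Jenei's work on involutive chains~\cite{Je22}. Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto~\cite{B24,B25} treat balanced residuated structures by a generalization of P\l{}onka sums with two families of maps. The equation $1_{xy}=1_x1_y$ is isolated in~\cite{B24} as a hypothesis for decomposing the product, and Jenei~\cite{Je26} coarsens the partition when equations of this kind fail. We use none of these results, but several elementary steps are borrowed. The facts in Lemma~\ref{lem:units} are known from~\cite{GJS}, and our proof of centrality is that of~\cite{B24}. The arguments for two-sided positivity, for recovering the order, and for Lemmas~\ref{lem:necessary}, \ref{lem:bal}, and~\ref{lem:unique} are adapted from~\cite{GJS}. So is the product of two inequalities in Lemma~\ref{lem:between}, which we write with central idempotents and put to the additional use just described. Encoding an order by a distinguished subset of a semigroup is an idea from phase semantics~\cite{Gi}; see~\cite{LS} for a version without a unit.

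Section~2 collects the definitions and two lemmas on negations. Section~3 decomposes a locally integral ipo-semigroup into its components. Section~4 determines which glueings are ipo-semigroups and concludes with the main theorem and its specialization to semirings.

\section{Involutive partially ordered semigroups and monoids}

Let $(A,\le)$ be a poset with an associative product and two order-reversing maps $\nt,\nm\colon A\to A$. The structure $\m A=(A,\le,\cdot,\nt,\nm)$ is an \emph{ipo-semigroup} if
\begin{gather}
\nt\nm x=x=\nm\nt x,\tag{dn}\label{dn}\\
xy\le z\iff y\cdot\nt z\le\nt x\iff \nm z\cdot x\le\nm y.\tag{rot}\label{rot}
\end{gather}
Negations bind more tightly than products. If we put $z/y=\nm(y\cdot\nt z)$ and $x\backslash z=\nt(\nm z\cdot x)$, then \eqref{rot} becomes
\[
xy\le z\iff x\le z/y\iff y\le x\backslash z.\tag{res}\label{res}
\]
Hence the product is monotone and preserves existing joins in each argument.

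We call $p$ \emph{positive} if $y\le py$ for all $y$, and write $A^+$ for the set of positive elements. Such a $p$ also satisfies $y\le yp$, because rotating $yp\le yp$ gives $\nt(yp)\le p\cdot\nt(yp)\le\nt y$. A \emph{global identity} is an element $e$ with $ex=x$ for all $x$.

The first lemma reduces rotation to associativity. Its relation is not assumed to be a partial order, so we can apply it to glueings before we know that they are posets.

\begin{lemma}\label{lem:Z}
Let $(A,\cdot)$ be a semigroup with maps $\nt,\nm$ satisfying \eqref{dn}. Suppose that a subset $Z$ and a binary relation $\le$ satisfy
\[
x\cdot\nt y\in Z\iff x\le y\iff\nm y\cdot x\in Z.\tag{Z}\label{Z}
\]
Then both maps reverse $\le$, and \eqref{rot} holds.
\end{lemma}

\begin{proof}
By \eqref{dn}, the hypothesis can be rewritten as
\begin{equation}\label{eq:uv}
uv\in Z\iff u\le\nm v\iff v\le\nt u.
\end{equation}
Applied to $x\cdot\nt y$ and $\nm y\cdot x$, this shows that $x\le y$ is equivalent to each of $\nt y\le\nt x$ and $\nm y\le\nm x$. Applied to $x(y\cdot\nt z)$ and $(\nm z\cdot x)y$, each of which lies in $Z$ exactly when $xy\le z$, it gives \eqref{rot}.
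\end{proof}

Following~\cite{GJL,GJS}, a monoid with a partial order and unary operations $\nt,\nm$ is an \emph{ipo-monoid} if, with $0=\nm1$,
\[
x\cdot\nt y\le0\iff x\le y\iff\nm y\cdot x\le0.\tag{ineg}\label{ineg}
\]
It is \emph{integral} if $1$ is its greatest element.

\begin{lemma}\label{lem:monoid}
An integral ipo-monoid is an ipo-semigroup with least element $0=\nm1=\nt1$, and it satisfies
\begin{equation}\label{eq:zero}
uv=0\iff u\le\nm v\iff v\le\nt u.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ineg}, $\nm x\le y\iff\nm x\cdot\nt y\le0\iff\nt y\le x$. So the negations form a Galois connection, and therefore $\nm\nt\nm x=\nm x$ and $\nt\nm\nt x=\nt x$. They are injective, since \eqref{ineg} recovers $\{x:x\le y\}$ from either $\nt y$ or $\nm y$. This proves \eqref{dn}, and Lemma~\ref{lem:Z} applies with $Z=\{u:u\le0\}$. Both negations, being order-reversing bijections, send $1$ to the least element. Thus $Z=\{0\}$, and \eqref{eq:zero} is \eqref{eq:uv}.
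\end{proof}

\section{Locally integral ipo-semigroups and their components}

An ipo-semigroup is \emph{locally integral} if $x\backslash x=x/x$ for every $x$, and this element, written $1_x$, satisfies
\[
1_x\in A^+,\qquad x\le1_x,\qquad x\backslash1_x=1_x.
\]
The definition in~\cite{GJS} also lists $1_xx=x$, which follows from positivity and \eqref{res}. By \eqref{res} again, the last axiom is a cancellation law:
\[
xu\le1_x\iff u\le1_x.\tag{can}\label{can}
\]

\begin{lemma}\label{lem:units}
In a locally integral ipo-semigroup, the following hold for all $x\in A$ and $p\in A^+$.
\begin{enumerate}
\item $1_{\nm x}=1_x=1_{\nt x}$.
\item $p\le1_x\iff px=x\iff xp=x$. In particular, $1_xx=x=x1_x$.
\item $pp=p=1_p$ and $px=xp$.
\item $(A^+,\cdot)$ is a join-semilattice, and its order is the restriction of $\le$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{res} and \eqref{rot},
$u\le1_x\iff ux\le x\iff\nm x\cdot u\le\nm x\iff u\le1_{\nm x}$.
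For the other equality, replace $x$ by $\nt x$.

(2) This is \eqref{res} together with $x\le px$ and $x\le xp$.

(3) We have $p\le1_p\le p1_p=p$, and so $pp=p$ by~(2). Applying~(2) to the equations $p(px)=px$ and $(xp)p=xp$ gives $px=pxp=xp$.

(4) Products of positive elements are positive, and on $A^+$ the product is commutative and idempotent by~(3). For $q\in A^+$, parts (2) and~(3) give $p\le q\iff pq=q$.
\end{proof}

The next lemma is the main step of the decomposition, and the only one that uses \eqref{can}.

\begin{lemma}\label{lem:mult}
Every locally integral ipo-semigroup satisfies $1_{xy}=1_x1_y$.
\end{lemma}

\begin{proof}
Put $r=1_x1_y$ and $z=\nm r$. By centrality $rxy=xy$, so $r\le1_{xy}$. From $\nt x\le1_{\nt x}=1_x\le r$ we get $z\le x$, and likewise $z\le y$. Therefore
\[
zz1_{xy}\le xy1_{xy}=xy\le r.
\]
Since $1_z=1_r=r$, two applications of \eqref{can} yield $1_{xy}\le r$.
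\end{proof}

We now recall the construction from~\cite{GJS}. A \emph{semilattice directed system} of integral ipo-monoids, or simply a \emph{system}, consists of a join-semilattice $\m D=(D,\lor)$, pairwise disjoint integral ipo-monoids $\m A_p$ for $p\in D$, and a family $\Phi$ of monoid homomorphisms $\varphi_{pq}\colon\m A_p\to\m A_q$ for $p\le q$. It is required that $\varphi_{pp}$ be the identity and that $\varphi_{qr}\varphi_{pq}=\varphi_{pr}$ for $p\le q\le r$. We write $0_p$ and $1_p$ for the bounds of $\m A_p$.

The \emph{glueing} $\int_\Phi\m A_p$ has universe $\bigcup_{p\in D}A_p$, and its negations act on each $A_p$ as they do in $\m A_p$. For $a\in A_p$, $b\in A_q$, and $s=p\lor q$, its product and its relation are
\[
ab=\varphi_{ps}(a)\,\varphi_{qs}(b)\in A_s,\qquad\qquad a\le b\iff a\cdot\nt b=0_s.
\]
This product is that of a P\l{}onka sum~\cite{Pl}. It is associative, since either bracketing of three elements equals the product of their images in the component indexed by the join of their indices. On each $A_p$, the glueing has the original product and, by \eqref{eq:zero}, the original order.

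\begin{theorem}\label{thm:decomposition}
Let $\m A$ be a locally integral ipo-semigroup. The sets $A_p=\{x:1_x=p\}$ for $p\in A^+$, with the structure inherited from $\m A$, and the maps $\varphi_{pq}(x)=qx$ form a system over $(A^+,\cdot)$ whose glueing is $\m A$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:units} and~\ref{lem:mult}, the sets $A_p$ partition $A$, are closed under the negations, and satisfy $A_pA_q\subseteq A_{pq}$. Thus $A_p$ is a monoid whose identity $p$ is its greatest element, and so $0_p=\nm p=\nt p$ is its least element. For $p\le q$, multiplication by the central idempotent $q$ is a homomorphism $A_p\to A_q$ sending $p$ to $q$. Also $\varphi_{pp}$ is the identity, and $\varphi_{qr}\varphi_{pq}=\varphi_{pr}$ because $rq=r$ for $q\le r$.

Now take any $x\in A_p$ and $y\in A_q$, and let $s=pq$. Then $xy=sxy=(sx)(sy)$, which is the product of the glueing. If $x\le y$, then $sx=qx\le qy=y$. Conversely, $sx\le y$ implies $x\le y$ by positivity. Rotating $sx\le y$ and $xs\le y$, we obtain
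\[
x\cdot\nt y\le0_s\iff x\le y\iff\nm y\cdot x\le0_s.
\]
For $p=q$ this is \eqref{ineg}, so $\m A_p$ is an integral ipo-monoid. In general $x\cdot\nt y$ lies in $A_s$, whose least element is $0_s$, so $\le$ is the relation of the glueing.
\end{proof}

We call this the \emph{canonical system} of $\m A$. Its members $\m A_p$ are the \emph{integral components} of $\m A$.

\section{Glueing integral ipo-monoids}

It remains to decide which systems have an ipo-semigroup as their glueing. The conditions of~\cite{GJS} are the following, for all $p\le q$ and $p\le r$ in $D$ and all $a,b\in A_p$:
\begin{align}
&\varphi_{pq}(0_p)=0_q\iff p=q,\tag{za}\label{za}\\
&\nt\varphi_{pq}(\nm a)=\nm\varphi_{pq}(\nt a),\tag{bal}\label{bal}\\
&a\le b\implies\varphi_{pq}(a)\le\varphi_{pq}(b),\tag{mon}\label{mon}\\
&\nt\varphi_{pq}(a)\le\varphi_{pr}(\nt a).\tag{lax}\label{lax}
\end{align}
In \eqref{lax}, the symbol $\le$ denotes the relation of the glueing.

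\begin{lemma}\label{lem:necessary}
The canonical system of a locally integral ipo-semigroup satisfies these four conditions.
\end{lemma}

\begin{proof}
If $q0_p=0_q$, then $\nm p\le\nm q$ by positivity, so $q\le p$. This gives \eqref{za}. As $q$ is central, the two sides of \eqref{bal} are $q\backslash a$ and $a/q$, and these are equal by \eqref{res}. Condition \eqref{mon} holds because the product is monotone. Finally, $\nt(qa)\le\nt a\le r\cdot\nt a$ by positivity, which is \eqref{lax}.
\end{proof}

For the converse, fix a system with glueing $\m G$, and let $Z=\{0_p:p\in D\}$. Thus $a\le b$ means $a\cdot\nt b\in Z$. The definition of the product gives
\begin{equation}\label{eq:central}
1_qa=a1_q=\varphi_{p,\,p\lor q}(a)\qquad\text{for }a\in A_p\text{ and }q\in D,
\end{equation}
so we can calculate with the central idempotents $1_q$ in place of the maps in $\Phi$. Write $a\cle b$ if $a$ and $b$ lie in the same component and $a\le b$ there. This relation is a partial order for every system, and under \eqref{mon} the product of $\m G$ is monotone with respect to it. For $a\in A_p$ and $b\in A_q$, we have $ab=(1_qa)(1_pb)$ with both factors in $A_{p\lor q}$. Hence \eqref{eq:zero} gives
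\begin{equation}\label{eq:ann}
ab\in Z\iff1_qa\cle\nm(1_pb)\iff1_pb\cle\nt(1_qa).
\end{equation}

\begin{lemma}\label{lem:bal}
If the system satisfies \eqref{bal}, then $\m G$ satisfies \eqref{Z}.
\end{lemma}

\begin{proof}
Let $a\in A_p$ and $b\in A_q$. By \eqref{eq:ann},
\[
a\cdot\nt b\in Z\iff1_qa\cle\nm(1_p\cdot\nt b),\qquad
\nm b\cdot a\in Z\iff1_qa\cle\nt(1_p\cdot\nm b).
\]
The two upper bounds are equal, by \eqref{bal} for $\varphi_{q,\,p\lor q}$.
\end{proof}

The following lemma supplies both transitivity and antisymmetry.

\begin{lemma}\label{lem:between}
Suppose that the system satisfies the four conditions. Let $a\in A_p$, $b\in A_q$, and $c\in A_r$. If $a\le b$ and $b\le c$, then $q\le p\lor r$ and $a\le c$.
\end{lemma}

\begin{proof}
By \eqref{eq:ann}, the hypotheses say that
\[
1_qa\cle\nm(1_p\cdot\nt b)\qquad\text{and}\qquad1_q\cdot\nt c\cle\nt(1_rb).
\]
Condition \eqref{lax}, applied to $b$ and the indices $q\lor r$ and $q\lor p$, gives $\nt(1_rb)\le1_p\cdot\nt b$. By Lemma~\ref{lem:bal}, this means that the product of the two upper bounds lies in $Z$. Put $s=p\lor r$, so that $0_s\cle a\cdot\nt c$. By \eqref{mon},
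\[
1_q0_s\;\cle\;1_q(a\cdot\nt c)\;=\;(1_qa)(1_q\cdot\nt c)\;\cle\;\nm(1_p\cdot\nt b)\cdot\nt(1_rb)\;=\;0_{q\lor s}.
\]
All these terms therefore equal $0_{q\lor s}$. The first is $\varphi_{s,\,q\lor s}(0_s)$, so $q\le s$ by \eqref{za}. The second is then $a\cdot\nt c$, so $a\le c$.
\end{proof}

For uniqueness, we show that a system can be read off from its glueing.

\begin{lemma}\label{lem:unique}
If $\m G$ is an ipo-semigroup, then it is locally integral, and the given system becomes the canonical system of $\m G$ when each index $p$ is renamed $1_p$.
\end{lemma}

\begin{proof}
For $a\in A_p$, the residuals $a\backslash a$, $a/a$, and $a\backslash1_p$ are computed in the integral ipo-monoid $\m A_p$, where all three equal the greatest element $1_p$. For any $b\in G$ and $c=1_pb$, we have $b\cdot\nt c=c\cdot\nt c\in Z$ by \eqref{eq:central} and the definition of the product. So $b\le1_pb$, and $1_p$ is positive. Hence $\m G$ is locally integral, and $A_p$ is the set of elements with local identity $1_p$. By Lemma~\ref{lem:units}(3), $G^+=\{1_p:p\in D\}$. Finally, \eqref{eq:central} gives $1_p1_q=1_{p\lor q}$, and $\varphi_{pq}(a)=1_qa$ for $p\le q$.
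\end{proof}

We can now assemble the structure theorem of~\cite{GJS}.

\begin{theorem}\label{thm:main}
The locally integral ipo-semigroups are exactly the glueings $\int_\Phi\m A_p$ of semilattice directed systems of integral ipo-monoids that satisfy \eqref{za}, \eqref{bal}, \eqref{mon}, and \eqref{lax}. Moreover:
\begin{enumerate}
\item the system is determined by its glueing, up to renaming the indices;
\item the glueing has a global identity if and only if $\m D$ has a least element;
\item every system whose glueing is an ipo-semigroup satisfies the four conditions.
\end{enumerate}
\end{theorem}

\begin{proof}
Every locally integral ipo-semigroup is such a glueing, by Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:necessary}.

Conversely, let $\m G$ be the glueing of a system satisfying the four conditions. Reflexivity and \eqref{dn} hold in $\m G$ because they hold in each component. Lemma~\ref{lem:between} gives transitivity. If $a\le b\le a$ with $a\in A_p$ and $b\in A_q$, the same lemma gives $q\le p$, and by symmetry $p\le q$. So $a$ and $b$ lie in one component, and $a=b$. By Lemmas~\ref{lem:bal} and~\ref{lem:Z}, the negations reverse the order and \eqref{rot} holds. Thus $\m G$ is an ipo-semigroup, and it is locally integral by Lemma~\ref{lem:unique}.

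Lemma~\ref{lem:unique} also proves~(1) and, with Lemma~\ref{lem:necessary}, proves~(3). For~(2), if $e\in A_p$ is a global identity, then $1_q=e1_q\in A_{p\lor q}$ for all $q$, so $p$ is least. If $p$ is least, then $1_p$ is a two-sided identity by \eqref{eq:central}.
\end{proof}

The accompanying statements in~\cite{GJS} about semirings, commutativity, and \emph{cyclicity} (the equation $\nt x=\nm x$) need only one more cancellation.

\begin{corollary}
Let $\m A$ be a locally integral ipo-semigroup. Its integral components are closed under the nonempty joins and meets that exist in $\m A$, and the maps $\varphi_{pq}$ preserve these joins. In particular, the components of a locally integral involutive semiring are unital involutive semirings. Furthermore, $\m A$ is commutative, or cyclic, exactly when all its components are.
\end{corollary}

\begin{proof}
Let $w=\bigvee Y$ with $\emptyset\ne Y\subseteq A_p$. The product preserves joins, so $pw=w$ and $p\le1_w$. Since $0_p\le w\le p$, we also have $0_p1_w\le w1_w=w\le p$, and cancelling $0_p$ by \eqref{can} gives $1_w\le p$. So $w\in A_p$, and $\varphi_{pq}(w)=qw=\bigvee_{y\in Y}qy$. The negations turn meets into joins, which proves closure under meets. The last claim holds because each product and each negation of a glueing is evaluated in a single component.
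\end{proof}

\end{document}
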